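\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Sd}{\Sigma_{\rm dom}}
\newcommand{\Sbal}{\Sigma_{\rm bal}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Exact Least Deviation of Non-analytic Monomials in $\bbC^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moale and Yuditskii found the least deviation from zero of $z^k\bar z^l$ on the unit ball of $\bbC^2$ by reducing the problem to an interval. For almost all monomials of large degree, in every dimension, we decide whether an exact reduction to a segment or an ellipse exists. If one of the numbers $\sqrt{k_jl_j}$ exceeds the sum of the others, the problem reduces to a segment, and the deviation is again given by conformal mappings onto comb-like domains. In the opposite case it reduces to an ellipse in $\bbC^3$, which also gives asymptotics with an exponentially small relative error, while in $\bbC^d$, $d\ge4$, neither reduction is possible.
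\end{abstract}

\section{Introduction}

Let $\bbB$ be the closed unit ball of $\bbC^d$, $d\ge2$. For multi-indices $k,l$ put $n=|k|+|l|$ and
\[
L_{k,l}=\inf_{\deg P<n}\|z^k\bar z^l-P(z,\bar z)\|_{\bbB},\qquad \Lambda_{k,l}=1/L_{k,l},
\]
where the norm is the uniform one. Conjugating some variables, we may assume that $k_j\ge l_j$. Set
\[
m=|l|,\qquad \alpha=\frac{k-l}2,\qquad W(t)=t^\alpha,\qquad
\Delta=\Big\{t\in\bbR^d:\ t_j\ge0,\ \sum t_j\le1\Big\},
\]
and let $\cP$ be the class of real polynomials $t^l+(\text{terms of degree}<m)$. Averaging over rotations of the variables, as in \cite[Proposition 2.1]{MY}, leaves only the competitors $z^{k-l}P(|z_1|^2,\dots,|z_d|^2)$. Hence
\[
L_{k,l}=\min_{P\in\cP}\|P\|,\qquad \|P\|:=\max_\Delta W|P|.
\]

By an \emph{ellipse} we mean a curve
\[
\cE:\quad t(\zeta)=p+v\zeta^{-1}+\bar v\zeta,\qquad |\zeta|=1,\quad p\in\bbR^d,\ v\in\bbC^d,
\]
contained in $\Delta$. Segments are included. The number
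\[
L(\cE)=\min_{P\in\cP}\max_{\cE}W|P|\le L_{k,l}
\]
solves a classical problem in one variable: it is the least deviation, with the weight $W(t(\zeta))$, of a real trigonometric polynomial $v^l\zeta^{-m}+\dots+\bar v^l\zeta^m$. We ask when
\begin{equation}\label{red}
L_{k,l}=\max_{\cE}L(\cE).
\end{equation}

For $d=2$, Moale and Yuditskii \cite{MY} proved \eqref{red} with the segment $t_1+t_2=1$. For $d\ge3$, the exact results that we know of concern special monomials: see \cite{Xu,D1} for the simplex (our case $k=l$), and \cite{MP,D1} for the real ball. A reduction to a segment was obtained in \cite{D2} for a different problem, where only the sum of the leading coefficients is fixed.

The answer depends on the \emph{direction} $(\varkappa,\lambda)=(k,l)/n$. Let $\Sigma$ be the set of pairs with $\varkappa_j>\lambda_j\ge0$ and $\sum(\varkappa_j+\lambda_j)=1$. With $r_j=\sqrt{\varkappa_j\lambda_j}$, its dominant and balanced parts are
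\[
\Sd=\{r_1>r_2+\dots+r_d\},\qquad \Sbal=\{2\max r_j<r_1+\dots+r_d\}.
\]
Up to renumbering and a null set, they exhaust all directions. A statement holds \emph{for large $n$ in $\Sigma'$} if for every compact subset of $\Sigma'$ there is $n_0$ such that it holds whenever the direction lies in this subset and $n\ge n_0$.

For $\mathbf c\in\bbR^d$ with $c_1=0$ and $\min_{j\ge2}c_j=1$, define $C_m(\alpha;\mathbf c)$ by
\[
e^{-C_m(\alpha;\mathbf c)}=\min_{\xi_1,\dots,\xi_m}\ \max_{0\le s\le1}\ \prod_{j=1}^d|s-c_j|^{\alpha_j}\prod_{\nu=1}^m|s-\xi_\nu|.
\]
For the extremal $\xi_\nu$, the Schwarz--Christoffel function
\[
C_m(\alpha;\mathbf c)+\sum\alpha_j\ln(z-c_j)+\sum\ln(z-\xi_\nu)
\]
maps the upper half-plane onto a comb-like domain, cf.\ \cite{EY}. It is a strip with $m+1$ horizontal cuts ending on the imaginary axis and at most $d-2$ further cuts. For $\mathbf c=(0,1)$ we get the constant $C_m(\alpha_1,\alpha_2)$ of \cite{MY}.

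\begin{theorem}\label{th1}
Let $d\ge2$. For large $n$ in $\Sd$, equality \eqref{red} holds, the maximum is attained on a segment through the point $(k+l)/n$, and
\begin{equation}\label{main}
\ln\Lambda_{k,l}=\min_{\mathbf c}\big\{C_m(\alpha;\mathbf c)-C_0(\alpha+l;\mathbf c)\big\}-\ln\|z^k\bar z^l\|_{\bbB}.
\end{equation}
\end{theorem}

For $d=2$ the last two terms cancel, and \eqref{main} is the formula of \cite[Theorem 1.1]{MY}. In the following case the minimum is explicit in every dimension.

\begin{corollary}\label{cor}
Let $(k_j,l_j)=\theta_j(k',l')$ for $j\ge2$, where $\theta_2+\dots+\theta_d=1$. Then, for large $n$ in $\Sd$,
\[
\ln\Lambda_{k,l}=C_m\Big(\frac{k_1-l_1}2,\frac{k'-l'}2\Big)-\sum_{j\ge2}\frac{k_j+l_j}2\ln\theta_j .
\]
\end{corollary}

In balanced directions the dimension matters.

\begin{theorem}\label{th2}
Let $d=3$. For large $n$ in $\Sbal$, equality \eqref{red} holds and the maximum is attained on a nondegenerate ellipse. Moreover, uniformly on compact subsets of $\Sbal$,
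\begin{equation}\label{asym}
L_{k,l}=2\prod_{j=1}^3\Big(\frac{k_j}n\Big)^{k_j/2}\Big(\frac{l_j}n\Big)^{l_j/2}\big(1+O(e^{-cn})\big),\qquad c>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
Let $d\ge4$, and let $\Sigma'\subset\Sbal$ consist of the directions satisfying no nontrivial relation $\sum\varepsilon_jr_j=0$ with $\varepsilon_j\in\{0,\pm1\}$. For large $n$ in $\Sigma'$, equality \eqref{red} fails.
\end{theorem}

Thus \eqref{red} is decided in every dimension for a set of monomials of density one, and in $\bbC^3$ it holds on such a set. We do not estimate $n_0$, we do not treat the exceptional directions, and our extremal polynomials have no product formula like that in \cite{MY}. Some exceptions are necessary even in $\bbC^3$. For $k=l=(1,1,1)$, the extreme points of the polynomial in \cite[Theorem 3.1]{Xu} contain no full alternation set on an ellipse in $\Delta$, so \eqref{red} fails.

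Two ideas come from other subjects. Inscribed ellipses are the extremal curves of pluripotential theory on real convex bodies \cite{BLM}, and our approximate solutions are modelled on Gaussian beams \cite{Ra}. The main point is that these approximate solutions can be corrected to exact ones.

\section{Reduction to ellipses}

By compactness, it suffices to prove the theorems along a sequence of monomials with $n\to\infty$ whose directions converge in the relevant set. The letters $c,C$ without indices denote positive constants independent of $n$. We write $\zeta=e^{i\phi}$ on the unit circle $\bbT$, a dot for $d/d\phi$, and $\int_\bbT$ for the mean value. Put
\[
h_j=\varkappa_j-\lambda_j,\qquad y_0=1-\sum t_j,\qquad \Gamma=\{t\in\Delta:\ y_0=0\}.
\]
Ellipses that differ by a rotation of $\zeta$ are identified.

By the Fej\'er--Riesz theorem, every ellipse has the form $t_j=|a_j+b_j\zeta|^2$ with $a_j\ge|b_j|$, where
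\[
p_j=a_j^2+|b_j|^2,\qquad v_j=a_j\bar b_j,\qquad \sum p_j+2\Big|\sum v_j\Big|\le1 .
\]
We attach to it
\[
D(\zeta)=\prod(a_j+b_j\zeta)^{k_j-l_j},\qquad e^{i\psi}=\zeta^mD/|D|,\qquad \mu(\cE)=D(0)v^l=a^k\bar b^l .
\]
On $\bbT$ we have $|D|=W$. For $P\in\cP$ the polynomial $\zeta^mD(\zeta)P(t(\zeta))$ equals $\mu(\cE)$ at the origin. Therefore
\[
L(\cE)\ge|\mu(\cE)|=e^{nJ(\cE)},\qquad J(\cE):=\sum\big(\varkappa_j\ln a_j+\lambda_j\ln|b_j|\big),
\]
with $0\ln0=0$. For any direction, let $J_*=\max J$, and call the maximizers \emph{optimal}.

\begin{proposition}\label{opt}
In $\Sbal$ the optimal ellipses are those with $a_j^2=\varkappa_j$, $|b_j|^2=\lambda_j$, $\sum v_j=0$. In $\Sd$ the only optimal ellipse is a segment with $v_1>0>v_2,\dots,v_d$ and
\begin{equation}\label{tau}
a_j^2=\varkappa_j-\tau v_j,\qquad |b_j|^2=\lambda_j-\tau v_j,\qquad \sum v_j=0,\qquad 0<\tau<1.
\end{equation}
In $\Sd$, and also in $\Sbal$ if $d=3$, every $\cE$ near an optimal ellipse $\cE_*$ satisfies
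\begin{equation}\label{nondeg}
J_*-J(\cE)\ge c\max_{t\in\cE}\big(y_0+\operatorname{dist}(t,\cE_*)^2\big).
\end{equation}
\end{proposition}

\begin{proof}
In $\Sbal$ put $\tau=0$; the stated ellipses exist by the polygon inequalities. In $\Sd$, relations \eqref{tau} require
\[
(1-\tau^2)v_j^2+\tau(\varkappa_j+\lambda_j)v_j=r_j^2 .
\]
Take the larger root for $j=1$ and the smaller one for $j\ge2$. Then $\lambda_j-\tau v_j>0$ for $0<\tau<1$. The sum $\sum v_j$ is positive at $\tau=0$ and tends to $-\infty$ as $\tau\to1$, so it vanishes for some $\tau$.

For an arbitrary ellipse, rotated so that $v_1\ge0$, put $q=\sum p_j+2\tau(|v_1|-\sum_{j\ge2}|v_j|)$. This is a positive definite quadratic form in the variables $a_j,|b_j|$. Hence $2J-q$ is strongly concave in them. The stated values are its critical point, and $q=1$ there. Let $J_0$ be the value of $J$ at this point, and $\delta$ the distance to it. Since $1-\sum p_j\ge2\Re\sum v_j$,
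\[
2(J_0-J)\ge c\delta^2+1-q\ge c\delta^2+(1-\tau)\Big(1-\sum p_j\Big)+2\tau\sum_{j\ge2}(|v_j|+\Re v_j).
\]
This identifies the optimal ellipses. To get \eqref{nondeg}, note that $y_0\le2(1-\sum p_j)$ on $\cE$. In $\Sd$ the last sum controls $|\arg(-v_j)|^2$. In $\Sbal$ with $d=3$, the angles of the nondegenerate triangle $v_1,v_2,v_3$ change by $O(\delta+|\sum v_j|)$, and $2|\sum v_j|\le1-\sum p_j$.
\end{proof}

In both cases the optimal ellipses lie in the relative interior of $\Gamma$ and satisfy $a_j^2-|b_j|^2=h_j$. For any ellipse, with $\tilde h_j=a_j^2-|b_j|^2$, direct computation gives
\begin{equation}\label{ident}
\frac{a_j-b_j\zeta}{a_j+b_j\zeta}=\frac{\tilde h_j+i\dot t_j}{t_j},\qquad
\frac{\tilde h_j^2+\dot t_j^2}{t_j}=2p_j-t_j,\qquad
\frac{\dot\psi}n=\frac12\Big(1-\sum\frac{h_j\tilde h_j}{t_j}\Big).
\end{equation}
The last formula defines $\dot\psi/n$ for limit directions as well.

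\begin{lemma}\label{freq}
Let $\cE$ and an optimal $\cE_*$ pass through a point $t$ with velocities $\dot t$ and $\dot t^*$. Then the phase of $\cE$ satisfies
\[
\frac{\dot\psi}n\ge\frac12\sum\frac{\dot t_j^*\dot t_j}{t_j}
\]
there, with equality exactly when $\cE=\cE_*$ and $\dot t=\dot t^*$.
\end{lemma}

\begin{proof}
Use the scalar product with weights $1/t_j$. By \eqref{ident}, the vector $(h,\dot t^*)$ has length $1$, and $(\tilde h,\dot t)$ has length at most $1$. Apply the Cauchy--Schwarz inequality. In the case of equality the vectors coincide, and \eqref{ident} shows that the centres $p$ coincide too.
\end{proof}

The next proposition recognizes, from its behaviour on ellipses, a function that is close to a weighted polynomial.

\begin{proposition}\label{crit}
There is $K_0=K_0(d)$ with the following property. Let $K>K_0$, let $\cN=\cN_n>0$, and let $g=g_n$ be smooth real functions on $\Delta$ vanishing near the coordinate hyperplanes. Suppose that, uniformly in all ellipses and all $\nu\ge0$,
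\begin{equation}\label{test}
\int_\bbT\zeta^\nu e^{i\psi}g(t(\zeta))=\delta_{\nu0}\frac{\mu(\cE)}{\cN}+O\big((n+\nu)^{-K}\big).
\end{equation}
Then there is $P\in\cP$ such that $WP/\cN-g=O(n^{K_0-K})$, uniformly on $\Delta$ and in the $C^2$ norm on each set $\Delta\cap\{\min t_j\ge c\}$.
\end{proposition}

\begin{proof}
On the sphere $|z|^2+x_0^2=1$ in $\bbC^d\times\bbR$ consider
\[
f=\prod(z_j/|z_j|)^{k_j-l_j}g(t)-z^k\bar z^l/\cN,\qquad t_j=|z_j|^2 .
\]
On a great circle $z_j=e^{i\theta}(a_j'+b_j'\zeta)$ with $\zeta=e^{-2i\theta}$. Thus $t$ describes an ellipse, and $a_j'+b_j'\zeta$ is $a_j+b_j\zeta$ times an inner function. So
\[
f=e^{in\theta}I(\zeta)\big(e^{i\psi}g-\zeta^mD\,t^l/\cN\big)
\]
with $I$ inner. By \eqref{test}, the coefficient of $\zeta^{-\nu}$ in the bracket is $O((n+\nu)^{-K})$. The Taylor coefficients of $I$ are bounded by $1$. Hence, on every great circle, the coefficient of $e^{i\nu\theta}$ in $f$ is $O(\nu^{1-K})$ for $\nu\ge n$.

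Expand $f=\sum Y_\nu$ in spherical harmonics. By the Funk--Hecke formula, the autocorrelation of $f$ along a great circle, averaged over all great circles, is $\sum\|Y_\nu\|_2^2G_\nu(\cos\theta)$. Here $G_\nu$ is the Gegenbauer polynomial of index $d-\frac12$ with $G_\nu(1)=1$. The Fourier coefficients of $G_\nu(\cos\theta)$ are nonnegative, and the highest one is $(d-\frac12)_\nu/(2d-1)_\nu\ge c\nu^{-d}$, see \cite[(4.9.19)]{Sz}. Comparing the coefficients of $e^{i\nu\theta}$, we get $\|Y_\nu\|_2^2=O(\nu^{d+2-2K})$ for $\nu\ge n$.

Since $\|Y_\nu\|_{C^4}\le C\nu^{d+4}\|Y_\nu\|_2$, the function $R=\sum_{\nu\ge n}Y_\nu$ is $O(n^{K_0-K})$ in $C^4$. The polynomial $f-R$ has degree less than $n$, is even in $x_0$, and transforms like $z^{k-l}$ under rotations of the variables. So it equals $z^{k-l}P_0(t)$ with $\deg P_0<m$. Take $P=t^l+\cN\Re P_0$ and put $z_j=\sqrt{t_j}$. As $R$ is even in $x_0$, its $C^4$ norm controls its $C^2$ norm with respect to $y_0=x_0^2$.
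\end{proof}

We need three more tools. The first will be used to check \eqref{test}.

\begin{lemma}\label{nonst}
Let $u_n$ be holomorphic in a fixed disc with real centre. Suppose that $|u_n|\le1$ on the real diameter and that $\frac1n\ln|u_n(\phi)|\le-c\Im\phi+o(1)$ uniformly in the upper half-disc. If $\chi_n$ are bounded in $C^\infty$ and supported in the middle third of the diameter, then $\int\chi_nu_ne^{i\nu\phi}d\phi=O((n+\nu)^{-K})$ for all $K$, uniformly in $\nu\ge0$.
\end{lemma}

\begin{proof}
By the two-constants theorem, $\frac1n\ln|u_n|+c\Im\phi\le o(1)\Im\phi$ in the half-disc of half the radius. Extend $\chi_n$ to the corresponding disc with compact support and $\bar\partial\chi_n=O(|\Im\phi|^{K-1})$. By Stokes' formula the integral is $O(\int_0^\infty x^{K-1}e^{-(cn/2+\nu)x}dx)$.
\end{proof}

\begin{lemma}\label{pos}
Let $A$ be a continuous real symmetric matrix function on $\bbT$ such that $\int_\bbT q^*Aq>0$ for all nonzero vector polynomials $q(\zeta)$ of degree at most $j$. Then some positive definite real symmetric trigonometric polynomial has the same Fourier coefficients of orders $|\nu|\le j$. It can be taken even if $A$ is even.
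\end{lemma}

\begin{proof}
The block Toeplitz matrix of these coefficients is positive definite. It remains so if we subtract a small multiple $\varepsilon I$ of the identity from $A$ and divide the coefficients by those of a Fej\'er kernel of high order. By the matrix Carath\'eodory--Toeplitz theorem, the new coefficients belong to a nonnegative matrix measure. Convolve it with the kernel, add $\varepsilon I$, and take the real part and, if required, the even part.
\end{proof}

For even $j$ it suffices to test $A$ on real trigonometric polynomials of degree $j/2$, as one sees by splitting $\zeta^{-j/2}q$ into real and imaginary parts.

If $\deg P\le m$, Markov's inequality for $z^{k-l}P$ on $\bbB$ bounds the derivatives of $WP$ of any fixed order by $n^C\|P\|$ on $\Delta\cap\{\min t_j\ge c\}$. It also shows that $|z^{k-l}P|\ge\|P\|/2$ on some ball of radius $cn^{-2}$ in $\bbB$. Consequently
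\begin{equation}\label{schur}
\|P\|\le n^C\|\ell P\|\qquad\text{for affine $\ell(t)$ with }\max_\Delta|\ell|=1.
\end{equation}

\begin{lemma}\label{ext}
Consider a convergent sequence of affinely parametrized lines, or of ellipses with a nondegenerate limit. Let $G$ be a product of $m$ real affine functions with $\|G\|\le1$. Suppose that $G$ has $m$ (respectively $2m$) zeros on the curve, that they lie in a fixed compact part of the interior of $\Gamma$, and that the derivative of $WG$ along the curve is at least $n^{-C}$ in modulus at each of them.

Then, for $1\le j\le3$, every real algebraic (respectively trigonometric) polynomial $R$ of degree at most $m-j$ on the curve extends to a polynomial $\tilde R(t)$ of degree at most $m-j$ with $\|\tilde R\|\le n^{C'}\max W|R|$. The maximum is taken over the points of the curve within $1/n$ of the zeros.
\end{lemma}

\begin{proof}
Assume that this maximum is $1$. Normalize the factors $\ell_\nu$ of $G$ as in \eqref{schur}, and put $G_j=G/(\ell_1\cdots\ell_j)$. Then $\|G_j\|$ and $\|G_j/\ell_\nu\|$, $\nu>j$, are at most $n^C$. Since $|(WG)''|\le n^C$, the zeros of $G$ are $n^{-C}$-separated, and $W|G_j|\ge W|G|\ge n^{-C}$ at some point near a zero. Also $W|G_j/\ell_\nu|\ge n^{-C}$ at the zeros of $\ell_\nu$. So there is an affine $\tilde\ell_\nu=O(n^C)$ that interpolates $R\ell_\nu/G_j$ at these one or two points. On the curve, $R-\sum_{\nu>j}\tilde\ell_\nu G_j/\ell_\nu$ has degree at most $m-j$ and vanishes at all zeros of $G_j$. It therefore equals $\gamma G_j$, and $\gamma=O(n^C)$. Take $\tilde R=\gamma G_j+\sum\tilde\ell_\nu G_j/\ell_\nu$.
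\end{proof}

\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor}}

In this section $J$, $J_*$ and the optimal segment $\cE_*$ refer to the limit direction. Let $X_*$ be the chord of $\Gamma$ containing $\cE_*$.

We use the following theorem of Mhaskar and Saff \cite[Theorems III.3.1, IV.1.5, IV.1.10]{ST}. For a positive continuous log-concave weight $w$ on a compact interval, the $m$-th root of the least deviation of monic polynomials of degree $m$ with the weight $w^m$ tends to the maximum of $\operatorname{cap}(I)\exp\int\ln w\,d\omega_I$ over subintervals $I$. Here $\omega_I$ is the arcsine measure.

Suppose that chords $X_n$ converge to a segment $X$. Apply this theorem with $t_j+\varepsilon$ in place of $t_j$ in the weight, and let $\varepsilon\to0$. We obtain
\[
\limsup\tfrac1n\ln L(X_n)\le\max_{\cE\subset X}J(\cE).
\]
Combining this with $L(\cE)\ge|\mu(\cE)|$ and the uniqueness of $\cE_*$, we see that the chords maximizing $L$ converge to $X_*$. (They exist because $L(\cE)$ is upper semicontinuous.) We also see that
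\begin{equation}\label{root}
L_n:=L(X_n)=e^{nJ_*+o(n)}\qquad\text{whenever }X_n\to X_*.
\end{equation}

Let $X_n\to X_*$. Write $X_n$ as
\[
t(s)=p+sv,\qquad t_j(s)=v_j(s-c_j),\qquad \sum v_j=0,
\]
where $(p,v)$ tends to the data of $\cE_*$. Thus $\cE_*$ corresponds to $s=\zeta+1/\zeta\in[-2,2]$. Let $T(s)=v^l\prod(s-\xi_\nu)$ be the polynomial of least deviation on $X_n$, and put $F=WT/L_n$. The alternation points $\eta_0<\xi_1<\eta_1<\dots<\eta_m$ are interior, because $W$ vanishes at the ends of the chord. For real vectors $e$ with $\sum e_j=0$ put
\[
\Omega(s)=\prod(s-\eta_\nu),\qquad W_e(s)=\sum\frac{\alpha_je_j}{t_j(s)},\qquad Q_e(s)=\sum\frac{v_je_j}{t_j(s)},\qquad Q=Q_v .
\]
Let $R_e$ be the polynomial of degree at most $m$ that interpolates $-TW_e$ at the $\eta_\nu$. We call $X_n$ \emph{stationary} if, for all such $e$,
\begin{equation}\label{stat}
R_e(s)=v^l\Big(\sum l_je_j/v_j\Big)s^{m-1}+\text{lower terms}.
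\end{equation}
For $e=v$ this always holds, since $R_v=T'$.

A maximizing chord is stationary. Indeed, the formula for divided differences gives, for any chord $X$ and any interior nodes on it,
\[
L(X)\ge|v^l|\Big(\sum_\nu\frac1{W(t(\eta_\nu))|\Omega'(\eta_\nu)|}\Big)^{-1},
\]
with equality at the alternation points. Replace $p$ by $p+\varepsilon e$, or $v$ by $v+\varepsilon e$, and differentiate the right side at its maximum. We get
\[
\sum_\nu\frac{R_e(\eta_\nu)}{\Omega'(\eta_\nu)}=0,\qquad
\sum_\nu\frac{\eta_\nu R_e(\eta_\nu)}{\Omega'(\eta_\nu)}=v^l\sum_j\frac{l_je_j}{v_j},
\]
which is \eqref{stat}.

\begin{lemma}\label{alg}
A stationary chord passes through $(k+l)/n$ and satisfies
\begin{equation}\label{first}
R_e+TW_e=\gamma\,\Omega\,Q_e
\end{equation}
with a constant $\gamma\ne0$ independent of $e$. There is a product $G$ of $m$ real linear forms such that $\|G\|=1$ and $WG=F$ on the chord.
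\end{lemma}

\begin{proof}
Expansion in partial fractions gives
\[
\frac{R_e+TW_e}\Omega=\sum\frac{\gamma_je_j}{s-c_j},\qquad \gamma_j=\frac{\alpha_jT(c_j)}{v_j\Omega(c_j)}\ne0 .
\]
By \eqref{stat}, the left side is $v^l\sum(l_j+\alpha_j)(e_j/v_j)s^{-2}+O(s^{-3})$. So $\sum\gamma_je_j=0$ whenever $\sum e_j=0$. Thus all $\gamma_j$ equal one number $\gamma$, which proves \eqref{first}. Comparing the coefficients of $s^{-2}$, we find $s_*$ such that $v^l(l_j+\alpha_j)/v_j=\gamma(c_j-s_*)$ for all $j$. Hence $t(s_*)$ is proportional to $l+\alpha$, that is, $t(s_*)=(k+l)/n$.

For $G$ we take a multiple of $\prod_\nu\sum_jt_j/(\xi_\nu-c_j)$, and estimate it in the classical sphero-conal coordinates. For $t$ interior to $\Gamma$, the function $\sum t_j/(S-c_j)$ has one zero $S_\nu$ in each gap between consecutive distinct $c_j$. Its residue at $c_j$, namely $\hat t_j=\sum_{c_{j'}=c_j}t_{j'}$, is a constant multiple of $\prod_\nu(S_\nu-c_j)$. Hence
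\[
W(t)|G(t)|=\text{const}\cdot\prod_j(t_j/\hat t_j)^{\alpha_j}\prod_\nu|F(S_\nu)|,
\]
where $|F(S)|=\text{const}\cdot|T(S)|\prod|S-c_j|^{\alpha_j}$ for all real $S$.

On the chord the first product is maximal, because $v_j/\alpha_j$ depends only on $c_j$. Also $\sum t_j(s)/(S-c_j)=(s-S)Q(S)$. So one $S_\nu$ equals $s$, and the others are zeros of $Q$. By \eqref{first} with $e=v$, the latter are critical points of $\ln|F|$, which is concave in their gaps. Thus the maximum of $W|G|$ over $\Gamma$, and by homogeneity over $\Delta$, is attained on the chord. There $G$ is a multiple of $T$.
\end{proof}

\begin{proposition}\label{exact}
If $X_n\to X_*$ are stationary, then $L_{k,l}=L(X_n)$ for large $n$.
\end{proposition}

\begin{proof}
\emph{Step 1: the function $F$.} Let $D$ correspond to the part $-2\le s\le2$ of $X_n$, and let $s=\zeta+1/\zeta$, $|\zeta|\le1$. The polynomial $u_0=\zeta^mDT/L_n$ satisfies $|u_0|\le1$ in the disc, and $F=u_0W/(\zeta^mD)$. On $\bbT$ we have $W/(\zeta^mD)=e^{-i\psi}$, and $\dot\psi/n\to\frac12\dot s^2Q$ by Lemma \ref{freq}. By analytic continuation,
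\begin{equation}\label{grow}
\tfrac1n\ln|F(s)|\le\varphi(s)+o(1),\qquad \varphi(s)=\Re\int_2^sf,\qquad f=\tfrac12(\zeta-\zeta^{-1})\lim Q .
\end{equation}
The function $\varphi$ vanishes on $[-2,2]$ and is negative on the rest of the chord. So all $\eta_\nu,\xi_\nu$ lie within $o(1)$ of $[-2,2]$. By \eqref{root}, $\frac1n\ln|u_0(0)|\to0$. Harnack's inequality then gives $\frac1n\ln|u_0|\to0$ locally uniformly in the disc.

Fix $r<1$ so that the limits of $t_j(s)$ and $Q(s)$ have no zeros in the closure of $U=\{\zeta+1/\zeta:\ r<|\zeta|\le1\}$. We have shown that
\begin{equation}\label{logder}
F'/(nF)\to f\quad\text{locally uniformly in }U\setminus[-2,2].
\end{equation}
Since $|F(s)/(s-\xi_\nu)|$ is log-concave on $[\eta_{\nu-1},\eta_\nu]$, we have $|F'(\xi_\nu)|\ge1/(\eta_\nu-\eta_{\nu-1})$. Hence Lemma \ref{ext} applies to $X_n$, with $G$ from Lemma \ref{alg}.

\emph{Step 2: extension off the chord.} Introduce affine coordinates
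\[
t=p+sv+y_0e^0+y_1e^1+\dots+y_{d-2}e^{d-2},\qquad y=(y_0,y'),
\]
where the vectors $e^\nu$ are fixed and $e^1,\dots,e^{d-2}$ are parallel to $\Gamma$. Fix $N\ge3$. We look for
\[
g=F(\sigma)e^{-nA},\qquad \sigma=s+\sum_{0<|\beta|<N}\sigma_\beta(s)y^\beta,\qquad A=\sum_{0<|\beta|<N}A_\beta(s)y^\beta .
\]
The coefficients are to be holomorphic in $U$, real on the real axis, and locally uniformly convergent as $n\to\infty$. On a fixed ring $r<|\zeta|<r'<1$ and for small $y$, define $\Psi=\sum_{\beta\ne0}\Psi_\beta(s)y^\beta$ and numbers $\Psi_\beta^\infty$ by
\[
\frac{L_ng}W=T(s)e^{n\Psi},\qquad \Big(v+\sum y_\nu e^\nu\Big)^l=v^l\exp\Big(n\sum_{\beta\ne0}\Psi^\infty_\beta y^\beta\Big).
\]
We require that the Laurent series in $\zeta$ have the form
\begin{equation}\label{match}
\Psi_\beta=\Psi_\beta^\infty\zeta^{|\beta|}+\text{higher powers},\qquad 0<|\beta|<N .
\end{equation}

For the terms linear in $y'$ take $A_\beta=0$ and $\sigma_\beta=Q_e/Q$, where $e$ is the corresponding $e^\nu$. By \eqref{first}, $\Psi_\beta=R_e/(nT)$, so \eqref{match} follows from \eqref{stat}.

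For the other $\beta$ use induction on $j=|\beta|$. We have
\[
\Psi_\beta-\Psi_\beta^\infty\zeta^j=-A_\beta+\big[\sigma_\beta F'/(nF)+Z_\beta\big],
\]
where $Z_\beta$ is already known and converges as $n\to\infty$. Let $q_\nu$ be the Laurent coefficients of the bracket; they are real. The functions $E_\nu=(\zeta^\nu-\zeta^{-\nu})/f$ are holomorphic in $s\in U$. By \eqref{logder}, for large $n$ there is a unique $\sigma_\beta$ in the span of $E_1,\dots,E_j$ for which $q_\nu=q_{-\nu}$, $1\le\nu\le j$, and it converges. Then
\[
A_\beta=q_0+\sum_{\nu\ge1}q_{-\nu}(\zeta^\nu+\zeta^{-\nu})
\]
is holomorphic in $U$ and gives \eqref{match}.

There is some freedom here. Before solving for $\sigma_\beta$, we may add to it a fixed convergent series $\sum_{\nu>j}x_\nu E_\nu$. This subtracts $\sum x_\nu(\zeta^\nu+\zeta^{-\nu})$ from $\lim A_\beta$. So $\lim A_\beta$ can be made equal to any real even trigonometric polynomial with the same Fourier coefficients of orders at most $|\beta|$.

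\emph{Step 3: nearby ellipses.} Fix $r<\varrho_1<\varrho<\varrho_2<r'$. Let $\cE$ be close to $\cE_*$, and put $\delta=\max_\cE|y|$. Along $\cE$, the function $u=e^{i\psi}g=\zeta^mDg/W$ is holomorphic for $\varrho_1\le|\zeta|\le1$. By \eqref{match}, the function
\[
\hat u=\frac{\zeta^mD\,T(s)}{L_n}\exp\Big(n\sum_{|\beta|<N}\Psi_\beta(s)y^\beta+n\sum_{|\beta|\ge N}\Psi_\beta^\infty(y/s)^\beta\Big)
\]
is holomorphic and has no zeros for $|\zeta|\le\varrho_2$. Moreover,
\begin{equation}\label{uhat}
\hat u(0)=\mu(\cE)/L_n,\qquad u=\hat ue^E,\quad E=O(n\delta^N)\quad(\varrho_1\le|\zeta|\le\varrho_2).
\end{equation}

\emph{Step 4: the sign of $A$.} Apply this to the ellipse $\cE_\varepsilon$ given by $y=\varepsilon\rho(\zeta)$ and $s=\zeta+1/\zeta+\varepsilon\tilde\rho(\zeta)$. Here $\rho=(\rho_0,\rho')$ and $\tilde\rho$ are real trigonometric polynomials of degree at most $1$, and $\rho_0\ge0$. Take the mean of $\frac1n\ln|u|$ over $|\zeta|=\varrho$ and let $n\to\infty$. By \eqref{uhat}, $J(\cE_\varepsilon)$ equals the mean of $\varphi(\sigma)-\Re A$ over this circle, up to a constant and $O(\varepsilon^3)$. In this formula $\sigma$ and $A$ stand for their limits.

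Write $\sigma=\zeta+1/\zeta+\varepsilon\sigma^{(1)}+\varepsilon^2\sigma^{(2)}+\dots$, and choose $\tilde\rho$ so that $\sigma^{(1)}(\pm1)=0$. The coefficients of $\varepsilon$ and $\varepsilon^2$ in $\varphi(\sigma)$ are the real parts of
\[
f\sigma^{(1)}\qquad\text{and}\qquad f\sigma^{(2)}+\frac12\frac{df}{ds}(\sigma^{(1)})^2 .
\]
These functions are holomorphic up to $\bbT$, since the poles of $df/ds$ at $\zeta=\pm1$ cancel. They are purely imaginary on $\bbT$, so their real parts have mean zero. Therefore
\[
J_*-J(\cE_\varepsilon)=\int_\bbT A|_{\cE_\varepsilon}+O(\varepsilon^3).
\]

Write $A=A^{0}y_0+\langle A^{1}y',y'\rangle+O(y_0|y|+|y|^3)$. By \eqref{nondeg}, $\int_\bbT A^0\rho_0>0$ for $\rho_0\not\equiv0$. Taking $\rho_0=0$, we also get $\int_\bbT\langle A^1\rho',\rho'\rangle>0$ for $\rho'\not\equiv0$. By Lemma \ref{pos} with $j=1,2$ and the freedom in Step 2, we can make $A^0$ positive and $A^1$ positive definite on $[-2,2]$. With this choice, for large $n$,
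\begin{equation}\label{decay}
A\ge c(y_0+|y'|^2),\qquad |g|\le e^{-cn(y_0+|y'|^2)}
\end{equation}
in a fixed neighbourhood of $\cE_*$ in $\Delta$. Let $\chi$ be a smooth cut-off supported there and equal to $1$ near $\cE_*$.

\emph{Step 5: $\chi g$ satisfies \eqref{test} with $\cN=L_n$ and $K=N/2-1$.} By compactness it suffices to check this along sequences of ellipses that converge to some $\cE$.

Let first $\cE=\cE_*$. Split $E=E_++E_-$ in \eqref{uhat} into nonnegative and negative powers of $\zeta$; both parts are $O(n\delta^N)$. The function $ue^{-E_-}=\hat ue^{E_+}$ is holomorphic in the closed unit disc. By \eqref{decay} and the Poisson integral, $|\hat u|\le e^{-cn\delta^2}$ on $|\zeta|=\varrho$. Thus
\[
|u-\hat u|\le Cn\delta^Ne^{-cn\delta^2}=O(n^{1-N/2})\qquad(|\zeta|=\varrho).
\]
Moving the contour to this circle gives \eqref{test} with the error $O(\varrho^\nu n^{-K})$.

Now let $\cE\ne\cE_*$. Then $\mu/L_n$ is exponentially small. Using a partition of unity, it suffices to verify the hypothesis of Lemma \ref{nonst} for $e^{i\psi}g$ near each point of $\cE\cap\operatorname{supp}\chi$. For real $\phi$ we have $|g|\le1$, and by \eqref{grow}
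\[
\tfrac1n\ln|e^{i\psi}g|\le-\Im\psi/n+\varphi(\sigma)-\Re A+o(1).
\]
Near a point outside $\cE_*$, the right side is below a negative constant. At a point of $\cE_*$ the velocity $\dot t$ is tangent to $\Gamma$, so $\dot\sigma=Q_{\dot t}/Q$. Lemma \ref{freq}, applied to both velocities $\pm\dot t^*$ of the segment, gives in the limit
\[
|f|\,|\dot\sigma|=\frac12\Big|\sum\frac{\dot t_j^*\dot t_j}{t_j}\Big|<\frac{\dot\psi}n .
\]
We also have $\varphi\le0$ on the real axis, $|\nabla\varphi|=|f|$ off it, and $\Re A\ge-C(\Im\phi)^2$. The hypothesis follows.

\emph{Step 6: the correction.} Proposition \ref{crit} gives $P\in\cP$ with $WP/L_n-\chi g=O(n^{K_0-K})$. On the chord, $L_ng/W$ equals $T$, and its derivative in $y_\nu$, $\nu\ge1$, equals $R_{e^\nu}$. The restriction of $P-T$ has degree at most $m-1$. Subtract from $P$ the extension of this restriction given by Lemma \ref{ext}. By \eqref{stat}, the restriction of $\partial_{y_\nu}P-R_{e^\nu}$ has degree at most $m-2$. Subtract its extension multiplied by $y_\nu$, for each $\nu\ge1$.

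The new $P$ lies in $\cP$, and the error has grown by a power of $n$ that does not depend on $N$. For large $N$, therefore, $WP/L_n-\chi g=o(1)$ uniformly on $\Delta$ and in $C^2$ near $\cE_*$. Near $\cE_*$ this difference vanishes on the chord together with its derivatives in $y'$. So it is $o(1)(y_0+|y'|^2)$, and \eqref{decay} gives $W|P|\le L_n$ in a fixed neighbourhood of $\cE_*$. Outside this neighbourhood $\chi g=o(1)$. Hence $\|P\|\le L_n\le L_{k,l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Apply Lemma \ref{alg} and Proposition \ref{exact} to maximizing chords. They show that $L_{k,l}$ is the maximum of $L(X)$ over the chords through $t^*=(k+l)/n$ with $v_1>0>v_2,\dots,v_d$. Parametrized by $[0,1]$, these chords are
\[
t_j=t_j^*\frac{s-c_j}{s_*-c_j},\qquad c_1=0,\quad \min_{j\ge2}c_j=1,\quad \sum\frac{t_j^*}{s_*-c_j}=0,\quad 0<s_*<1.
\]
The condition on $s_*$ says that it maximizes $\prod|s-c_j|^{\alpha_j+l_j}$ on $[0,1]$. Since $(t^*)^{\alpha+l}=\|z^k\bar z^l\|_\bbB$, we get
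\[
L(X)=e^{-C_m(\alpha;\mathbf c)}\prod|v_j|^{\alpha_j+l_j}=\|z^k\bar z^l\|_\bbB\;e^{C_0(\alpha+l;\mathbf c)-C_m(\alpha;\mathbf c)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{tau}, the chords $t=(s,\theta_2(1-s),\dots,\theta_d(1-s))$ converge to $X_*$. They are stationary: \eqref{stat} holds for $e=v$, and both its sides vanish if $e_1=0$. Apply Proposition \ref{exact}.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We begin with two facts valid in any dimension. The first is a version of the Bernstein--Szeg\H o asymptotics for varying weights.

\begin{lemma}\label{oned}
Consider ellipses with $t_j\ge c$, $\dot\psi\ge cn$ and $\mu\ne0$, and put $\vartheta=\psi-\arg\mu$. For large $n$ the following statements hold uniformly.

{\rm(a)} There is a real trigonometric polynomial $T=v^l\zeta^{-m}+\dots+\bar v^l\zeta^m$ with $WT=2|\mu|(\cos\vartheta+O(e^{-cn}))$, and $L(\cE)=2|\mu|(1+O(e^{-cn}))$.

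{\rm(b)} There are $2m$ nodes $\phi_\nu$ with $\vartheta(\phi_\nu)=\nu\pi+O(e^{-cn})$, and weights $\pi_\nu\asymp1/n$, such that all trigonometric polynomials $R$ of degree less than $m$ satisfy
\begin{equation}\label{quad}
\sum(-1)^\nu\pi_\nu(WR)(\phi_\nu)=0,\qquad \max_\cE W|R|\le Cn\max_\nu|(WR)(\phi_\nu)|.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Theta=e^{2i\vartheta}$ is holomorphic in a fixed annulus, and $|\Theta|\le e^{-cn}$ on a fixed circle $|\zeta|=\varrho<1$. Let $\Pi$ be the projection on nonpositive powers of $\zeta$. Then $\Pi\Theta$ is exponentially small in the algebra with norm $\sum(1+|\nu|)|q_\nu|$. For $\omega\in\{1,i\}$, the contraction principle gives a solution $q=\Pi q=\omega+O(e^{-cn})$ of $q=\omega-\Pi(\Theta\bar q)$. The function $u=q+\Theta\bar q$ is holomorphic in the disc, and $u(0)=\omega$. On $\bbT$,
\[
\frac{\mu u}{\zeta^mD}=\frac{2|\mu|\Re(qe^{-i\vartheta})}W
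\]
is real. By reflection, it is a trigonometric polynomial $\omega v^l\zeta^{-m}+\dotsb$. The choice $\omega=1$ and de la Vall\'ee Poussin's theorem give (a).

The choice $\omega=i$ gives a trigonometric polynomial $S$ of degree $m$ with $WS=\sin\vartheta+O(e^{-cn})$ in $C^1$. Let $\phi_\nu$ be its zeros, and put $\pi_\nu=1/|(WS)'(\phi_\nu)|$. Then \eqref{quad} follows from the identities
\[
\sum\frac{R(\phi_\nu)}{S'(\phi_\nu)}=0,\qquad R(\phi)=S(\phi)\sum\frac{R(\phi_\nu)}{2S'(\phi_\nu)}\cot\frac{\phi-\phi_\nu}2 .\qedhere
\]
\end{proof}

The second fact concerns balanced directions with all $\lambda_j>0$. Put $p_j^*=\varkappa_j+\lambda_j$, and consider the Marchenko--Pastur measures
\[
d\omega_j=\frac{\sqrt{4r_j^2-(x-p_j^*)^2}}{2\pi x}\,dx\qquad\text{on }I_j=[p_j^*-2r_j,\,p_j^*+2r_j].
\]
The mass of $\omega_j$ is $\lambda_j$, and its Cauchy transform is $\big(x-h_j-\sqrt{(x-p_j^*)^2-4r_j^2}\big)/(2x)$. Hence $\int\ln|x-\xi|\,d\omega_j(\xi)+\frac12(h_j\ln x-x)$ is constant on $I_j$ and smaller elsewhere on $[0,\infty)$. For $V(t)=\sum\int\ln|t_j-\xi|\,d\omega_j(\xi)$ it follows that
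\begin{equation}\label{MP}
V(t)+\tfrac12\sum h_j\ln t_j\le J_*\ \text{ on }\Delta,\quad\text{with equality exactly on }\Gamma\cap\prod I_j .
\end{equation}
The constant is found by averaging over an optimal ellipse.

Now let $d=3$. Let $\cE_*$, with data $(p,v)$, be optimal for the direction $(k,l)/n$ itself. It is nondegenerate, and the only other optimal ellipse is its reversal. The number $M=|\mu(\cE_*)|$ is the product in \eqref{asym}. By Lemma \ref{freq}, $\dot\psi\ge cn$ on $\cE_*$, so Lemma \ref{oned} applies.

Lemma \ref{ext} applies to $\cE_*$ as well. To see this, divide $I_j$ into $l_j$ intervals of $\omega_j$-mass $1/n$; their lengths are at least $c/n$. Choose successively a point $\xi_{j\nu}$ in each so that the $2m$ zeros of $G=\prod(t_j-\xi_{j\nu})$ on $\cE_*$ are $n^{-3}$-separated in $\phi$. This is possible because each step excludes a set of length $O(n^{-2})$. The function $\ln\max(|t_j-\xi|,n^{-7})$ has variation $O(\ln n)$ in $\xi$, so
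\[
\prod\max(|t_j-\xi_{j\nu}|,n^{-7})=n^{O(1)}e^{nV(t)} .
\]
By \eqref{MP}, $\|G\|\le n^CM$, and $|(WG)'|\ge n^{-C}M$ at the zeros, as required.

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Step 1: an approximate solution.} Define a complex affine function $\Xi$ by $t=p+v\Xi+\bar v\bar\Xi+y_0e^0$, where $e^0$ is a fixed real vector with $\sum e_j^0=-1$. Put $y=|\Xi|^2-1$. On $\cE_*$ we have $\Xi=1/\zeta$ and $y=y_0=0$. Near $\cE_*$ set $H=v^l\Xi^me^{nB}$, where
\[
B=\sum_j\lambda_j\ln\Big(1+\frac{\bar v_j}{v_j}\frac y{\Xi^2}+\frac{e^0_j}{v_j}\frac{y_0}\Xi\Big)
+\frac1\Xi\Big(B_0+B_1\frac y{\Xi^2}+B_2\frac{y^2}{\Xi^4}+B_3\frac{y_0}\Xi\Big),
\]
and $B_\nu=B_\nu(1/\Xi)$ are holomorphic near the closed unit disc. Along any ellipse $\cE$ close to $\cE_*$, the functions $1/\Xi$, $y/\Xi^2$, $y_0/\Xi$ extend holomorphically to $|\zeta|\le1$, and they are close to $\zeta,0,0$. Evaluating them at the origin, we find that
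\begin{equation}\label{hol}
\zeta^mDH\ \text{ is holomorphic and zero-free in the disc, and equals }\mu(\cE)\text{ at }0.
\end{equation}

Write $WH=Me^{-nA-i\vartheta}$ with real $A,\vartheta$. By \eqref{hol}, $\int_\bbT A|_\cE=J_*-J(\cE)$. In the coordinates given by $\Xi=\sqrt{1+y}\,e^{-i\phi}$, expand
\[
A=A_0(\phi)+A_1(\phi)y+A_2(\phi)y^2+A_3(\phi)y_0+O(|y|^3+y_0|y|+y_0^2).
\]
Choosing $B_0,B_1,B_2,B_3$ in this order, we can prescribe the Fourier coefficients of the real analytic functions $A_0,A_1,A_2,A_3$ of orders greater than $0,2,4,1$, respectively.

The mean of $A_0$ is zero, so we make $A_0=0$. For a quadratic polynomial $q$, the ellipse $\Xi=\zeta^{-1}(1+\varepsilon q(\zeta))$ in $\Gamma$ has $y=\varepsilon\rho+O(\varepsilon^2)$. Here $\rho=2\Re q$ is an arbitrary real trigonometric polynomial of degree at most $2$. By \eqref{nondeg} for both signs of $\varepsilon$, $\int_\bbT A_1\rho=0$, so we make $A_1=0$. Then \eqref{nondeg} gives $\int_\bbT A_2\rho^2>0$ for $\rho\not\equiv0$. Ellipses with $\Xi=1/\zeta$ and $y_0=\varepsilon|q|^2$, where $q\not\equiv0$ has degree at most $1$, give $\int_\bbT A_3|q|^2>0$. By Lemma \ref{pos} we can make $A_2,A_3>0$, and then
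\[
A\ge c(y^2+y_0)\quad\text{near }\cE_*\text{ in }\Delta.
\]
This is uniform in $n$: the functions $B_0,B_1$ depend continuously on the direction, and $B_2,B_3$ can be chosen once, for the limit direction.

On $\cE_*$ the function in \eqref{hol} has constant modulus, so it is constant and $\vartheta=\psi-\arg\mu$. Translating $\cE_*$ along a real $e$ with $\sum e_j=0$, we see that $\partial_e\ln H$ is holomorphic in the disc and vanishes at $0$. Its real part on $\bbT$ is $-\sum\alpha_je_j/t_j$, because $\partial_eA=0$. By \eqref{ident} it must equal $-\frac n2\sum e_j(h_j+i\dot t_j^*)/t_j$. Thus
\begin{equation}\label{dtheta}
\partial_e\vartheta=\frac n2\sum\frac{e_j\dot t_j^*}{t_j}\quad\text{on }\cE_* .
\end{equation}

Let $g=\chi e^{-nA}\cos\vartheta$, with a cut-off $\chi$ as before. We check \eqref{test} with $\cN=2M$, for every $K$, along ellipses converging to some $\cE$. We have
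\[
e^{i\psi}g=\tfrac12\chi e^{-nA}e^{i(\psi-\vartheta)}+\tfrac12\chi e^{-nA}e^{i(\psi+\vartheta)} .
\]
If $\cE=\cE_*$, the first term contributes exactly $\delta_{\nu0}\mu/(2M)$, by \eqref{hol}. Otherwise Lemma \ref{nonst} applies to it near every point: outside $\cE_*$ because $A>0$, and on $\cE_*$ because $\dot\psi-\dot\vartheta\ge cn$ by \eqref{dtheta} and Lemma \ref{freq}. The same holds for the second term, with the reversal in place of $\cE_*$. If $\cE$ is not optimal, $\mu/M$ is exponentially small.

The polynomial constructed in Proposition \ref{crit} does not depend on $K$. So we obtain $P_1\in\cP$ with $WP_1/(2M)=g+O(n^{-\infty})$, uniformly on $\Delta$ and in $C^2$ near $\cE_*$.

\emph{Step 2: the correction.} Use $(\vartheta,y)$ as coordinates on $\Gamma$ near $\cE_*$. We look for a real polynomial $R$ of degree less than $m$, a number $\varepsilon$, a function $\rho=\Re(q_0+q_1\Xi+q_2\Xi^2)$ and $2m$ points $x_\nu\in\Gamma$ such that $Z=W(P_1/(2M)+R)$ satisfies
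\begin{equation}\label{sys}
Z(x_\nu)=(-1)^\nu(1+\varepsilon),\qquad \partial_\vartheta Z(x_\nu)=\partial_yZ(x_\nu)=0,\qquad y(x_\nu)=\rho(x_\nu).
\end{equation}
These equations hold up to $O(n^{-\infty})$ when $R,\varepsilon,\rho$ vanish and the $x_\nu$ are the nodes of Lemma \ref{oned} on $\cE_*$. Up to $O(n^{-\infty})$, their linearization at this point maps $(R,\varepsilon,\rho,\delta\vartheta_\nu,\delta y_\nu)$ to
\begin{align*}
&(WR)(x_\nu)-(-1)^\nu\varepsilon,&&\partial_\vartheta(WR)(x_\nu)-(-1)^\nu\delta\vartheta_\nu,\\
&\partial_y(WR)(x_\nu)-(-1)^\nu2nA_2(\phi_\nu)\delta y_\nu,&&\delta y_\nu-\rho(x_\nu).
\end{align*}
We claim that this map has a right inverse of norm at most $n^C$.

By \eqref{quad} and a count of dimensions, numbers $f_\nu$ are the weighted values at the nodes of a trigonometric polynomial of degree at most $m-1-j$ if and only if $\sum(-1)^\nu\pi_\nu f_\nu\tilde\rho(\phi_\nu)=0$ for all trigonometric polynomials $\tilde\rho$ of degree at most $j$. For $j=0,2$, Lemma \ref{ext} extends this polynomial to $\Delta$ with the same degree and with norm at most $n^C\max|f_\nu|$.

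Take $R=R_0+yR_2$, with $\deg R_0\le m-1$ and $\deg R_2\le m-3$. In the first equation choose $\varepsilon$ so that the single condition for $j=0$ holds, and find $R_0$. After $\delta y_\nu$ is eliminated by the fourth equation, the third prescribes $(WR_2)(x_\nu)$. The five conditions for $j=2$ form a linear system for $\rho$. Its quadratic form is $\sum2n\pi_\nu A_2(\phi_\nu)\rho(x_\nu)^2\ge c\max_{\cE_*}\rho^2$. This gives $\rho$ and then $R_2$. The second equation gives $\delta\vartheta_\nu$, and the claim is proved.

By Markov's inequality, the second derivatives of the system \eqref{sys} are $O(n^C)$. The contraction principle therefore yields an exact solution at distance $O(n^{-\infty})$ from the initial point. In particular, $Z=g+O(n^{-\infty})$, in the same norms as before.

Within distance $n^{-2}$ of $x_\nu$, the function $(-1)^\nu Z$ is positive, decreases in $y_0$, and is strictly concave in $(\vartheta,y)$ on $\Gamma$. So it is at most $1+\varepsilon$ there. In the rest of $\Delta$ we have $|g|\le1-cn^{-3}$. Hence $\max_\Delta|Z|=1+\varepsilon$. This value is attained with alternating signs at $2m$ points of the ellipse $\cE'=\{t\in\Gamma:\ y=\rho\}$. By the alternation theorem,
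\[
L(\cE')=2M(1+\varepsilon)\ge L_{k,l},
\]
which proves \eqref{red}.

Finally, $\cE'$ is close to $\cE_*$, so Lemma \ref{oned}(a) applies to both. Since $L(\cE_*)\le L_{k,l}=L(\cE')$ and $|\mu(\cE')|\le M$, we get \eqref{asym}.
\end{proof}

\section{Proof of Theorem \ref{th3}}

For $d\ge4$ the optimal ellipses form a continuous family. We show that \eqref{red} would force incompatible values where two of them cross. Suppose that $L_{k,l}=L(\cE_n)$ along a sequence whose directions converge in $\Sigma'$, and that $\cE_n\to\cE$. Put $M=\max|\mu|$, the maximum being over all ellipses, so that $L_{k,l}\ge M$.

\emph{Step 1: $\cE$ is optimal for the limit direction.} Its coefficients $v_j$ are nonzero, since otherwise $L(\cE_n)^{1/n}\to0$. Put $w=\prod t_j(\zeta)^{h_j/2}$ on $\bbT$. Let $V_0$ be the largest subharmonic function in $\bbC$ with $V_0\le-\ln w$ on $\bbT$ and $V_0\le2|\lambda|\ln|\zeta|+O(1)$ at infinity, where $|\lambda|=\sum\lambda_j$. Write $V_0=2|\lambda|\ln|\zeta|+F_0+o(1)$.

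By \cite[Theorems I.1.3, I.4.1, III.3.1]{ST}, the Riesz measure of $V_0$ is supported in $\{\zeta\in\bbT:\ V_0=-\ln w\}$. Moreover, the least deviation of monic polynomials of degree $2|\lambda|n+o(n)$ with the weight $w^n$ is $e^{-nF_0+o(n)}$. The upper bound persists if $w$ is replaced by a uniformly convergent sequence of weights, as one sees by taking powers of a fixed polynomial.

For any ellipse and any monic $q$ of degree $2m-1$, the function $2\Re(\bar v^l\zeta^{1-m}q)$ is admissible in the trigonometric problem. So $L(\cE_n)\ge M$ implies $J_*\le\sum\lambda_j\ln|v_j|-F_0$. On the other hand, \eqref{MP} shows that the subharmonic function
\[
V_1(\zeta)=V(t(\zeta))+|\lambda|\ln|\zeta|-J_*
\]
satisfies $V_1\le V_0$. Its constant term at infinity is $\sum\lambda_j\ln|v_j|-J_*\ge F_0$. By the maximum principle, $V_1=V_0$ for $|\zeta|>1$. The difference is invariant under $\zeta\mapsto1/\bar\zeta$, so $V_1=V_0$ everywhere.

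The Riesz measure of $V_1$ has support $\bigcup Z_j$, where $Z_j=\{\zeta\ne0:\ t_j(\zeta)\in I_j\}$. By \eqref{MP}, each $Z_j$ lies in $\bbT$ and is mapped into $\Gamma\cap\prod I_j$. In particular, all $Z_j$ coincide. At a boundary point of this set in $\bbT$ we would have $t_j=p_j^*\pm2r_j$ for all $j$, and hence $\sum\pm r_j=0$. This is excluded, so $Z_j=\bbT$. Therefore $t_j(\bbT)=I_j$ and $\cE\subset\Gamma$, that is, $\cE$ is optimal.

\emph{Step 2: the values of an extremal polynomial.} On an optimal ellipse $\dot t\ne0$, again because $\sum\pm r_j\ne0$. So Lemma \ref{oned} applies uniformly to $\cE_n$ and to all ellipses that are optimal for $(k,l)/n$. In particular, $L_{k,l}\le2M(1+O(e^{-cn}))$.

Let $P\in\cP$ be extremal. On an optimal ellipse put $R=P-T$, with $T$ from Lemma \ref{oned}. Then $(-1)^\nu(WR)(\phi_\nu)\le CMe^{-cn}$. The first relation in \eqref{quad} turns this into a two-sided bound, and the second gives
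\begin{equation}\label{forced}
WP=2M(\cos\vartheta+o(1))\quad\text{uniformly on all optimal ellipses.}
\end{equation}

These ellipses are given by $b_j=\sqrt{\lambda_j}e^{i\phi_j}$ with $\sum r_je^{i\phi_j}=0$. At $\zeta=1$,
\[
t_j=p_j^*+2r_j\cos\phi_j,\qquad \vartheta=n\sum\vartheta_j(\phi_j),\qquad
\vartheta_j(\phi)=h_j\arg\big(\sqrt{\varkappa_j}+\sqrt{\lambda_j}e^{i\phi}\big)+\lambda_j\phi .
\]
Let $\cI$ be either $\cI_1=\{1,2\}$ or $\cI_2=\{3,\dots,d\}$, and put
\[
Y_\cI=\Big\{(\phi_j)_{j\in\cI}:\ \sum_\cI r_j\sin\phi_j=0\Big\},\qquad x_\cI=\sum_\cI r_j\cos\phi_j,\qquad \vartheta_\cI=\sum_\cI\vartheta_j(\phi_j).
\]
A point of $Y_{\cI_1}\times Y_{\cI_2}$ with $x_{\cI_1}=-x_{\cI_2}$ defines an optimal ellipse. Changing the signs of $\phi_1,\phi_2$ gives another one with the same point $t(1)$. Since the $\vartheta_j$ are odd, \eqref{forced} implies
\begin{equation}\label{sins}
\sin n\vartheta_{\cI_1}\,\sin n\vartheta_{\cI_2}=o(1)\quad\text{uniformly at all such points.}
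\end{equation}

\emph{Step 3: the contradiction.} Consider first the limit direction. By the definition of $\Sigma'$, $Y_\cI$ is a compact analytic submanifold of the torus. On each of its components, maximize one of the functions $\sin\phi_j$. Since $\cI$ has at least two elements, Lagrange's rule shows that at the maximum $\cos\phi_j=0$ for some $j\in\cI$. There $\partial/\partial\phi_j$ is tangent to $Y_\cI$, and
\[
\partial x_\cI/\partial\phi_j=\pm r_j\ne0,\qquad \partial\vartheta_\cI/\partial\phi_j=2r_j^2/p_j^*\ne0 .
\]
By analyticity, $dx_\cI$ and $d\vartheta_\cI$ are both nonzero on an open dense subset of $Y_\cI$. The image of this subset under $x_\cI$ is open, and it is dense in the range of $x_\cI$.

That range is symmetric about $0$ and contains the interval
\[
\Big[\max\Big(0,\,2\max_\cI r_j-\sum_\cI r_j\Big),\ \sum_\cI r_j\Big].
\]
In $\Sbal$ the intervals for $\cI_1$ and $\cI_2$ have a common interior point. Hence there is an arc in $\{x_{\cI_1}=-x_{\cI_2}\}$, parametrized by $x_{\cI_1}$, along which both $\vartheta_{\cI_1}$ and $\vartheta_{\cI_2}$ have nonzero derivatives. By the implicit function theorem, such an arc exists for all nearby directions, with uniform bounds.

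On this arc, the set where one of the two sines in \eqref{sins} is smaller than $\varepsilon$ in modulus has length $O(\varepsilon)$, uniformly in $n$. For small $\varepsilon$ it does not cover the arc. This contradicts \eqref{sins}. \qed

\end{document}
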